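\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\PS}{\mathscr P(S)}
\newcommand{\m}{\mathbf m}
\newcommand{\gap}{\mathbf g}
\newcommand{\tmix}{\mathbf t_{\rm mix}}
\newcommand{\VM}{{\sf VM}}
\newcommand{\FV}{{\sf FV}}
\newcommand{\Div}{{\sf Div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vep}{\varepsilon}
\newcommand{\convd}{\xrightarrow[n\to\infty]{\rm (d)}}

\title{\bf A short proof of the Fleming-Viot limit\\ for finite voter models}
\author{Claude}
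\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Cox that the empirical measures of multi-type voter models with mutation converge to a Fleming-Viot process, in the weak and in the weak atomic topology. The proof rests on an exact generator identity, obtained by weighting each pair of sites by the expected time that two independent Markov chains spend there before they meet. It uses neither coalescing systems nor limit laws for meeting times. It also removes reversibility and a logarithmic factor from the spectral gap condition.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In a voter model, individuals placed on a spatial structure repeatedly copy one another's types \cite{L}. On a complete graph this is the Moran process, whose type distribution approaches a Fleming-Viot process as the population grows \cite[Chapter~10]{EK}. Chen and Cox \cite{CC}, extending the two-type result of Chen, Choi and Cox \cite{CCC}, showed that the same limit appears on all structures that mix fast enough. They also showed that the convergence can be taken in the weak atomic topology of Ethier and Kurtz \cite{EKat}. The purpose of this paper is to prove these results by a much shorter argument.

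The models are as follows. Let $(S,d)$ be a compact metric space of types and $\mu$ a finite measure on $S$. Let $q$ be an irreducible transition kernel with zero diagonal on a finite set $E$ with $\#E\geq2$, and let $\pi$ be its stationary distribution. In the $(E,q,\mu)$-voter model $(\xi_t)$, site $x$ copies site $y$ at rate $q(x,y)$, and mutates to a type in $d\sigma$ at rate $\mu(d\sigma)$. A configuration $\xi\in S^E$ has the empirical measure
\[
\m(\xi)\doteq\sum_{x\in E}\pi(x)\delta_{\xi(x)},
\]
an element of the space $\PS$ of probability measures on $S$. Time is measured in units of $\gamma$, the expected meeting time of two independent rate-$1$ $q$-chains started from $\pi$.

The first main result, Theorem~\ref{thm:weak}, concerns a sequence of $(E_n,q^{(n)},\mu_n)$-voter models $(\xi^{(n)}_t)$ for which $\gamma_n\mu_n$ and the initial empirical measures converge. It states that
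\begin{equation}\label{eq:Xn}
X^{(n)}_t\doteq\m\big(\xi^{(n)}_{\gamma_nt}\big),\quad t\geq0,
\end{equation}
converges to a Fleming-Viot process when either the mixing time or the inverse spectral gap is $o(\gamma_n)$. This contains \cite[Theorem~4.1]{CC}.

The proofs in \cite{CCC,CC} work with the quadratic variation of $X^{(n)}$, a time integral over neighboring sites that disagree. They compute the conditional mean of the integrand by duality, at an intermediate time scale chosen with the help of the exponential limit law for meeting times. A second-moment argument then controls the fluctuations of the integral. In \cite{CC} the effect of mutation on the dual process has to be estimated as well. The scheme of \cite{CCC} is also the one followed in recent work on dynamic graphs \cite{ABHHQ}. For the corresponding limit theorems on coalescing chains, see \cite{Cox,O,BCL}.

We avoid all of these steps by changing the test functions. Let $\nu$ be the normalized occupation measure of the two chains before they meet. If $h:S^2\to\R$ vanishes on the diagonal, then the generator $L^0_\VM$ of the voter model without mutation satisfies
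\begin{equation}\label{eq:intro}
\gamma L^0_\VM\sum_{x,y}\nu(x,y)\,h\big(\xi(x),\xi(y)\big)
=-\sum_{x,y}\pi(x)\pi(y)\,h\big(\xi(x),\xi(y)\big)
\end{equation}
for every kernel and every configuration. The right-hand side is exactly the Fleming-Viot drift of $\langle h,\lambda^{\otimes2}\rangle$ at $\lambda=\m(\xi)$. So we only need to know that $\nu$ is close to $\pi\otimes\pi$ in total variation, and this takes a few lines under either mixing condition.

The ingredients have a history. Perturbing a test function so that its image under the generator converges is the method of Kurtz \cite{K} and of Papanicolaou, Stroock and Varadhan \cite{PSV}. The balance equation for occupation measures is classical \cite{P}, as are Dirichlet form estimates for mean hitting times \cite{AB}, \cite[Chapter~3]{AF}. The closest relatives of (\ref{eq:intro}) that we know are in evolutionary game theory, where meeting times express the expected time during which two sites disagree \cite{ALC,MA}. Identifying the limit from its first two moments follows \cite{CCC,CC}. Our contribution is the use of $\nu$ to build the test functions; we have not found this in the literature on these limits.

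The second main result, Theorem~\ref{thm:atomic}, is \cite[Theorem~5.1]{CC}. It upgrades the convergence to the weak atomic topology, in which the sizes of atoms are continuous. Here we keep the strategy of \cite{EKat,CC}, a maximal inequality for the mass of pairs of distinct but nearby types. The drift bound it needs comes from the same two-site formula as (\ref{eq:intro}). We finish with the application in \cite{CC} to the entropy and diversity processes, about which Aldous \cite{A} had asked. No result of \cite{CCC,CC} is used in our proofs.

\paragraph{Organization of the paper}
Section~\ref{sec:dyn} computes the voter generator on functions of one and two sites. Section~\ref{sec:occ} recalls the Fleming-Viot process, proves (\ref{eq:intro}) with mutation included, and compares $\nu$ with $\pi\otimes\pi$. Weak convergence is proved in Section~\ref{sec:weak}, and weak atomic convergence in Section~\ref{sec:atomic}.

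\section{Voter dynamics at one and two sites}\label{sec:dyn}

We write $\lambda(f)$ or $\langle f,\lambda\rangle$ for an integral and $\|\cdot\|$ for the supremum norm. The $(E,q,\mu)$-voter model is the pure-jump process whose generator acts on bounded Borel functions $F$ on $S^E$ by
\[
L^\mu_\VM F(\xi)\doteq\sum_{x,z\in E}q(x,z)\big[F(\xi^{x|\xi(z)})-F(\xi)\big]
+\sum_{x\in E}\int_S\big[F(\xi^{x|\sigma})-F(\xi)\big]\mu(d\sigma).
\]
Here $\xi^{x|\sigma}$ is $\xi$ with the type at $x$ changed to $\sigma$. For bounded Borel functions $f$ on $S$ and $h$ on $S^2$, define the mutation operators
\begin{align*}
A_\mu f(\sigma)&\doteq\mu(f)-\mu(S)f(\sigma),\\
B_\mu h(\sigma,\tau)&\doteq\int_S\big[h(\sigma',\tau)+h(\sigma,\sigma')-2h(\sigma,\tau)\big]\mu(d\sigma').
\end{align*}
Note that $B_\mu(f_1\otimes f_2)=A_\mu f_1\otimes f_2+f_1\otimes A_\mu f_2$. Two independent rate-$1$ $q$-chains form a chain on $E^2$ with stationary distribution $\Pi\doteq\pi\otimes\pi$ and generator
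\[
Qu(x,y)\doteq\sum_{z\in E}q(x,z)\big[u(z,y)-u(x,y)\big]+\sum_{z\in E}q(y,z)\big[u(x,z)-u(x,y)\big].
\]
Finally, put $h_\xi(x,y)\doteq h(\xi(x),\xi(y))$, so that $\Pi(h_\xi)=\langle h,\m(\xi)^{\otimes2}\rangle$. Below, $L^\mu_\VM$ always acts on the variable $\xi$.

\begin{prop}\label{prop:gen}
For $f,h$ as above and every finite measure $\alpha$ on $E^2$ with no mass on the diagonal,
\begin{align}
L^\mu_\VM\langle f,\m(\xi)\rangle&=\langle A_\mu f,\m(\xi)\rangle,\label{eq:one}\\
L^\mu_\VM\,\alpha(h_\xi)&=\alpha(Qh_\xi)+\alpha\big((B_\mu h)_\xi\big).\label{eq:two}
\end{align}
\end{prop}

\begin{proof}
The generator sends $f(\xi(x))$ to $\sum_zq(x,z)[f(\xi(z))-f(\xi(x))]+A_\mu f(\xi(x))$. The sum has $\pi$-average zero because $\pi q=\pi$, which gives (\ref{eq:one}). If $x\neq y$, an update changes at most one of $\xi(x)$ and $\xi(y)$. Hence the generator sends $h(\xi(x),\xi(y))$ to $Qh_\xi(x,y)+(B_\mu h)_\xi(x,y)$, and integration against $\alpha$ gives (\ref{eq:two}).
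\end{proof}

We use (\ref{eq:two}) with two choices of $\alpha$. The following one is needed only in Section~\ref{sec:atomic}.

\begin{cor}\label{cor:drift}
If $h$ is also nonnegative, symmetric and zero on the diagonal, then
\[
L^\mu_\VM\langle h,\m(\xi)^{\otimes2}\rangle\leq2\langle h,\m(\xi)\otimes\mu\rangle.
\]
\end{cor}

\begin{proof}
Let $\alpha$ be the restriction of $\Pi$ to $\{x\neq y\}$, so that $\alpha(h_\xi)=\Pi(h_\xi)$. Since $\Pi Q=0$ and $h_\xi\geq0=h_\xi(x,x)$, we have $\alpha(Qh_\xi)=-\sum_x\pi(x)^2Qh_\xi(x,x)\leq0$. In the last term of (\ref{eq:two}), discard $-2h$ from $B_\mu h$ and then use $\alpha\leq\Pi$.
\end{proof}

\section{Fleming-Viot processes and the occupation measure of two chains}\label{sec:occ}

Let $\rho$ be the Prohorov metric, under which $\PS$ is compact. For $\phi(\lambda)=\prod_{i=1}^k\lambda(f_i)$ with $f_1,\dots,f_k\in C(S)$, set
\[
L^\mu_\FV\phi(\lambda)\doteq\sum_{i<j}\big[\lambda(f_if_j)-\lambda(f_i)\lambda(f_j)\big]\prod_{\ell\neq i,j}\lambda(f_\ell)
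+\sum_i\lambda(A_\mu f_i)\prod_{\ell\neq i}\lambda(f_\ell).
\]
For each initial distribution there is a $\rho$-continuous process $X$, unique in law, such that
\begin{equation}\label{eq:mp}
N^\phi_t(X)\doteq\phi(X_t)-\phi(X_0)-\int_0^tL^\mu_\FV\phi(X_s)\,ds
\end{equation}
is a martingale for all such $\phi$ \cite[Section~10.4]{EK}. This is the $\mu$-Fleming-Viot process. For $h=f_1\otimes f_2$ the definition reads
\begin{equation}\label{eq:FV2}
L^\mu_\FV\langle h,\lambda^{\otimes2}\rangle=\int_Sh(\sigma,\sigma)\lambda(d\sigma)+\langle B_\mu h-h,\lambda^{\otimes2}\rangle.
\end{equation}
By linearity and the Stone-Weierstrass theorem, (\ref{eq:mp}) remains a martingale for $\phi(\lambda)=\langle h,\lambda^{\otimes2}\rangle$ with any $h\in C(S^2)$, the drift being given by (\ref{eq:FV2}).

We now look for a function of the voter model with nearly this drift. Let $Z$ be the chain with generator $Q$ started from $\Pi$, and let $M$ be its hitting time of the diagonal of $E^2$. Then $\gamma=\E[M]\in(0,\infty)$, and
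\[
\nu(x,y)\doteq\frac1\gamma\,\E\int_0^M\mathbf 1_{\{Z_t=(x,y)\}}\,dt
\]
is a probability measure on $E^2$ with no mass on the diagonal. Dynkin's formula at time $M$ says that
\begin{equation}\label{eq:dynkin}
\gamma\,\nu(Qu)=\E[u(Z_M)]-\Pi(u),\qquad u:E^2\to\R.
\end{equation}
When $u$ vanishes on the diagonal, the right-hand side is just $-\Pi(u)$.

\begin{prop}\label{prop:key}
If $h$ is bounded, Borel and zero on the diagonal of $S^2$, then
\begin{equation}\label{eq:key}
\gamma L^\mu_\VM\,\nu(h_\xi)=-\Pi(h_\xi)+\nu\big((B_{\gamma\mu}h)_\xi\big).
\end{equation}
\end{prop}

\begin{proof}
Take $\alpha=\nu$ in (\ref{eq:two}) and $u=h_\xi$ in (\ref{eq:dynkin}).
\end{proof}

If $\nu$ were equal to $\Pi$, then (\ref{eq:key}) would be (\ref{eq:FV2}) with mutation measure $\gamma\mu$. It remains to bound
\[
\eta\doteq\|\nu-\Pi\|_1=\sum_{x,y\in E}|\nu(x,y)-\Pi(x,y)|.
\]
With $q_t=e^{t(q-I)}$, the mixing time and the spectral gap are
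\[
\tmix\doteq\inf\Big\{t\geq0;\ \max_{x}\|q_t(x,\cdot)-\pi\|_{\rm TV}\leq\frac1{2e}\Big\},\qquad
\gap\doteq\inf_{v}\frac{\pi\big(v\,(I-q)v\big)}{\Var_\pi(v)},
\]
where $v$ ranges over the nonconstant functions on $E$. For reversible $q$, this $\gap$ is the usual difference between the two largest eigenvalues of $q$.

\begin{prop}\label{prop:eta}
For every irreducible kernel,
\[
\sum_{x\in E}\pi(x)^2\;\leq\;\eta\;\leq\;\min\Big\{\frac{8\,\tmix}{\gamma},\ \frac1{\sqrt{\gap\gamma}}\Big\}.
\]
\end{prop}

\begin{proof}
The lower bound is the contribution of the diagonal to $\eta$.

For the first upper bound, let $P=e^{\tmix Q}$. By (\ref{eq:dynkin}), $\gamma\,\nu Q$ is a difference of two probability measures. Hence
\[
\|\nu-\nu P\|_1\leq\int_0^{\tmix}\|\nu Qe^{sQ}\|_1\,ds\leq\frac{2\,\tmix}{\gamma}.
\]
Each row of $P$ is a product of two measures within total variation distance $1/(2e)$ of $\pi$, so $\|P(z,\cdot)-\Pi\|_1\leq2/e$ for all $z\in E^2$. Therefore
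\[
\|\nu P-\Pi\|_1=\Big\|\sum_{z\in E^2}\big(\nu(z)-\Pi(z)\big)\big(P(z,\cdot)-\Pi\big)\Big\|_1\leq\frac2e\,\eta.
\]
Adding the two displays gives $(1-2/e)\eta\leq2\,\tmix/\gamma$, and $1-2/e>1/4$.

For the second upper bound, let $w=d\nu/d\Pi$. This function vanishes on the diagonal and $\Pi(w)=1$, so (\ref{eq:dynkin}) with $u=w$ gives $-\Pi(w\,Qw)=1/\gamma$. Variance under a product measure is at most the sum of the expected variances in the separate coordinates. Applying the definition of $\gap$ in each coordinate, we obtain
\[
\eta^2=\Pi(|w-1|)^2\leq\Var_\Pi(w)\leq\frac{-\Pi(w\,Qw)}{\gap}=\frac1{\gap\gamma}.\qedhere
\]
\end{proof}

\section{Convergence of empirical measures in the weak topology}\label{sec:weak}

From now on we consider a sequence of $(E_n,q^{(n)},\mu_n)$-voter models, and the quantities defined above carry an index $n$. Recall $X^{(n)}$ from (\ref{eq:Xn}), and put $\theta_n\doteq\gamma_n\mu_n$. Path spaces carry the Skorokhod $J_1$-topology.

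\begin{thm}\label{thm:weak}
Assume that
\begin{enumerate}
\item[\rm(i)] $\theta_n$ converges weakly to a finite measure $\mu$ on $S$,
\item[\rm(ii)] $X^{(n)}_0$ converges in distribution in $(\PS,\rho)$,
\item[\rm(iii)] $\tmix^{(n)}/\gamma_n\to0$ or $\gap_n\gamma_n\to\infty$.
\end{enumerate}
Let $X$ be the $\mu$-Fleming-Viot process whose initial law is the limit in {\rm(ii)}. Then
\[
X^{(n)}\convd X\quad\text{in }D\big(\R_+,(\PS,\rho)\big).
\]
\end{thm}

\begin{rmk}
Theorem~4.1 of \cite{CC} assumes in addition that $\sum_x\pi^{(n)}(x)^2\to0$, which by Proposition~\ref{prop:eta} follows from (iii). Its spectral condition requires reversibility and
\[
\frac{\log\big(e\vee\gamma_n\max_x\pi^{(n)}(x)\big)}{\gap_n\gamma_n}\longrightarrow0.
\]
This implies $\gap_n\gamma_n\to\infty$, since the numerator is at least $1$. Our proof uses (iii) only through its consequence $\eta_n\to0$.
\end{rmk}

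The next lemma shows that $X^{(n)}$ almost solves the martingale problem (\ref{eq:mp}) for linear functions and their squares. Martingales and stopping times refer to the filtration $(\mathscr F^{(n)}_t)$ of $(\xi^{(n)}_{\gamma_nt})$.

\begin{lem}\label{lem:approx}
Let $f\in C(S)$, and let $\phi(\lambda)$ be $\lambda(f)$ or $\lambda(f)^2$. Under the assumptions of Theorem~\ref{thm:weak}, there are constants $c_n\to0$ and martingales $N^{(n)}$ such that
\begin{equation}\label{eq:approx}
\big|N^\phi_t(X^{(n)})-N^{(n)}_t\big|\leq c_n(1+t)\quad\text{for all }t\geq0.
\end{equation}
\end{lem}

\begin{proof}
It is enough to find bounded Borel functions $F_n$ on $S^{E_n}$ with
\begin{equation}\label{eq:pert}
\|F_n-\phi\circ\m\|+\big\|\gamma_nL^{\mu_n}_\VM F_n-(L^\mu_\FV\phi)\circ\m\big\|\longrightarrow0,
\end{equation}
for then we can take $N^{(n)}_t=F_n(\xi^{(n)}_{\gamma_nt})-F_n(\xi^{(n)}_0)-\int_0^t\gamma_nL^{\mu_n}_\VM F_n(\xi^{(n)}_{\gamma_ns})\,ds$.

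For $\phi(\lambda)=\lambda(f)$, choose $F_n=\phi\circ\m$. Then (\ref{eq:pert}) holds by (\ref{eq:one}), because (i) gives $\|A_{\theta_n}f-A_\mu f\|\to0$.

For the square, write $\lambda(f)^2=\lambda(f^2)-\langle h,\lambda^{\otimes2}\rangle$ with $h(\sigma,\tau)=\frac12[f(\sigma)-f(\tau)]^2$. The linear term has just been treated, so it suffices to consider $\phi(\lambda)=\langle h,\lambda^{\otimes2}\rangle$. Choose $F_n(\xi)=\nu_n(h_\xi)$. Since $h$ vanishes on the diagonal, (\ref{eq:FV2}) and (\ref{eq:key}) bound the left-hand side of (\ref{eq:pert}) by
\[
\eta_n\|h\|+\eta_n\|B_\mu h\|+\|B_{\theta_n}h-B_\mu h\|.
\]
Here $\eta_n\to0$ by (iii) and Proposition~\ref{prop:eta}. The last term tends to zero by (i), as $h$ is a finite sum of products $f_1\otimes f_2$ of continuous functions.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:weak}]
\emph{Step 1: tightness.} Fix $f\in C(S)$ and $K,\delta>0$, and put $Y=X^{(n)}(f)$. Let $U\leq V\leq(U+\delta)\wedge K$ be stopping times. For both functions $\phi$ in Lemma~\ref{lem:approx}, optional stopping gives
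\[
\big|\E\big[\phi(X^{(n)}_V)-\phi(X^{(n)}_U)\,\big|\,\mathscr F^{(n)}_U\big]\big|\leq\delta\|L^\mu_\FV\phi\|+2c_n(1+K).
\]
Since $(Y_V-Y_U)^2=(Y_V^2-Y_U^2)-2Y_U(Y_V-Y_U)$, it follows that
\[
\limsup_{n\to\infty}\,\sup_{U,V}\E\big[(Y_V-Y_U)^2\big]\leq C\delta,
\]
where $C$ depends only on $f$ and $\mu$. Also $|Y|\leq\|f\|$, and the jumps of $Y$ are at most $2\|f\|\max_x\pi^{(n)}(x)\leq2\|f\|\sqrt{\eta_n}\to0$. By Aldous's criterion \cite[Theorem~VI.4.5 and Proposition~VI.3.26]{JS}, these three facts make $\{X^{(n)}(f)\}$ $C$-tight, that is, tight with only continuous limit points.

The compact space $\PS$ is metrized by $\sum_k2^{-k}|\lambda(f_k)-\lambda'(f_k)|$, where $(f_k)$ is dense in the unit ball of $C(S)$. In this metric the modulus of continuity of $X^{(n)}$ is at most the weighted sum of the moduli of the processes $X^{(n)}(f_k)$. So $\{X^{(n)}\}$ is $C$-tight too.

\emph{Step 2: identification of the limit.} Let $X$ be the limit in distribution of a subsequence. The functional $N^\phi_t$ is bounded, and it is continuous at every continuous path. Hence (\ref{eq:approx}) implies that $N^\phi(X)$ is a continuous martingale for $\phi(\lambda)=\lambda(f)$ and for $\phi(\lambda)=\lambda(f)^2$. Call the first of these martingales $W^f$. Comparing the second with It\^o's formula for $X_t(f)^2$ shows that
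\[
\langle W^f\rangle_t=\int_0^t\big[X_s(f^2)-X_s(f)^2\big]ds.
\]
By polarization, $d\langle W^{f_1},W^{f_2}\rangle_t=[X_t(f_1f_2)-X_t(f_1)X_t(f_2)]\,dt$. It\^o's formula for $\prod_iX_t(f_i)$ now shows that (\ref{eq:mp}) is a martingale for every product $\phi$. By (ii) and uniqueness for the martingale problem, $X$ is the required Fleming-Viot process.
\end{proof}

\section{Convergence of empirical measures in the weak atomic topology}\label{sec:atomic}

Fix a continuous function $J:\R_+\to[0,1]$ with $J(0)=1$ and $J=0$ on $[1,\infty)$. The weak atomic topology is given by the metric
\[
\rho_a(\lambda,\lambda')\doteq\rho(\lambda,\lambda')+\sup_{0<r\leq1}|\Psi_r(\lambda)-\Psi_r(\lambda')|,
\qquad\Psi_r(\lambda)\doteq\langle J(d/r),\lambda^{\otimes2}\rangle.
\]
We use two facts from \cite[Section~2]{EKat}. The space $(\PS,\rho_a)$ is complete and separable, with the same Borel sets as $(\PS,\rho)$. The mass $\mathfrak a_i(\lambda)$ of the $i$-th largest atom, set to $0$ if there are fewer than $i$ atoms, is $\rho_a$-continuous. Note also that the diversity
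\[
\Div(\lambda)\doteq\sum_i\mathfrak a_i(\lambda)^2=\lambda^{\otimes2}\{d=0\}=\lim_{r\searrow0}\Psi_r(\lambda)
\]
is $1$-Lipschitz for $\rho_a$.

\begin{thm}\label{thm:atomic}
Assume that $X^{(n)}$ converges in distribution in $D(\R_+,(\PS,\rho))$ to a $\mu$-Fleming-Viot process $X$, as is the case under the assumptions of Theorem~\ref{thm:weak}. Then $X$ is almost surely $\rho_a$-continuous. If moreover $X^{(n)}_0$ converges in distribution to $X_0$ in $(\PS,\rho_a)$ and
\begin{equation}\label{eq:mut}
\lim_{\vep\searrow0}\,\sup_{\tau\in S}\,\limsup_{n\to\infty}\,\theta_n\{\sigma;\,0<d(\sigma,\tau)\leq\vep\}=0,
\end{equation}
then
\[
X^{(n)}\convd X\quad\text{in }D\big(\R_+,(\PS,\rho_a)\big).
\]
\end{thm}

The two topologies differ only through pairs of distinct but nearby types. We measure these by $R_\vep(\lambda)\doteq\lambda^{\otimes2}\{0<d<\vep\}$.

\begin{lem}\label{lem:near}
Let $T,\delta>0$. Every $\mu$-Fleming-Viot process $X$ satisfies
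\begin{equation}\label{eq:nearX}
\lim_{\vep\searrow0}\P\Big(\sup_{t\leq T}R_\vep(X_t)>\delta\Big)=0.
\end{equation}
Under all the assumptions of Theorem~\ref{thm:atomic},
\begin{equation}\label{eq:nearXn}
\lim_{\vep\searrow0}\limsup_{n\to\infty}\P\Big(\sup_{t\leq T}R_\vep(X^{(n)}_t)>\delta\Big)=0.
\end{equation}
\end{lem}

\begin{proof}
Let $h$ be as in Corollary~\ref{cor:drift}. For $(Y,\theta)=(X^{(n)},\theta_n)$, that corollary shows that
\[
\langle h,Y_t^{\otimes2}\rangle-2\int_0^t\langle h,Y_s\otimes\theta\rangle\,ds
\]
is a right-continuous supermartingale. By (\ref{eq:FV2}), the same is true for $(Y,\theta)=(X,\mu)$ when $h$ is continuous. Stopping when the first term exceeds $\delta$, we get in both cases
\begin{equation}\label{eq:max}
\delta\,\P\Big(\sup_{t\leq T}\langle h,Y_t^{\otimes2}\rangle>\delta\Big)\leq\E\langle h,Y_0^{\otimes2}\rangle+2\,\E\int_0^T\langle h,Y_s\otimes\theta\rangle\,ds.
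\end{equation}
We apply this with $h=\mathbf 1_{\{0<d<\vep\}}$. This choice is allowed for $X$ too, by monotone convergence along the continuous functions $1\wedge\big(k\,d\,(\vep-d)^+\big)$, $k\geq1$. For $X$, the right-hand side of (\ref{eq:max}) tends to zero with $\vep$ by dominated convergence. This proves (\ref{eq:nearX}).

For $X^{(n)}$, note first that $R_\vep(\lambda)\leq\lambda^{\otimes2}\{d\leq\vep\}-\Div(\lambda)$, and this bound is upper semicontinuous for $\rho_a$. Hence
\[
\limsup_{n\to\infty}\E\big[R_\vep(X^{(n)}_0)\big]\leq\E\big[X_0^{\otimes2}\{0<d\leq\vep\}\big]\xrightarrow[\vep\searrow0]{}0.
\]
The last term of (\ref{eq:max}) is at most $2T\sup_\tau\theta_n(O_\vep(\tau))$, where $O_\vep(\tau)=\{\sigma;\,0<d(\sigma,\tau)<\vep\}$. So it remains to move the supremum in (\ref{eq:mut}) inside the upper limit.

Given $a>0$, choose $r$ with $\limsup_n\theta_n(O_r(\tau))\leq a$ for every $\tau$. The sets $O_r(\tau)$, together with the singletons of isolated points, form an open cover of $S$. Take a finite subcover. For small $\vep$, every ball of radius $\vep$ lies in one of its members. If that member is a singleton, the corresponding punctured ball is empty. Thus $\limsup_n\sup_\tau\theta_n(O_\vep(\tau))\leq a$ for small $\vep$, and (\ref{eq:nearXn}) follows.
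\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:atomic}]
For $0<r\leq\vep\leq1$ we have $|J(d/r)-J(d/\vep)|\leq\mathbf 1_{\{0<d<\vep\}}$, so $|\Psi_r-\Psi_\vep|\leq R_\vep$. Also $(r,\lambda)\mapsto\Psi_r(\lambda)$ is uniformly continuous on the compact space $[\vep,1]\times(\PS,\rho)$. Hence there is a nondecreasing function $\omega_\vep$ with $\omega_\vep(0+)=0$ such that
\begin{equation}\label{eq:compare}
\rho_a(\lambda,\lambda')\leq\omega_\vep\big(\rho(\lambda,\lambda')\big)+R_\vep(\lambda)+R_\vep(\lambda')\qquad\text{for all }\lambda,\lambda'\in\PS.
\end{equation}

By (\ref{eq:nearX}) and monotonicity in $\vep$, $\sup_{t\leq T}R_\vep(X_t)\to0$ almost surely for each $T$. So (\ref{eq:compare}) turns the $\rho$-continuity of $X$ into $\rho_a$-continuity.

By Skorokhod's representation and the continuity of $X$, we may assume that almost surely $\sup_{t\leq T}\rho(X^{(n)}_t,X_t)\to0$ for each $T$. Apply (\ref{eq:compare}) to $X^{(n)}_t$ and $X_t$, and let $n\to\infty$ and then $\vep\searrow0$. Lemma~\ref{lem:near} gives $\sup_{t\leq T}\rho_a(X^{(n)}_t,X_t)\to0$ in probability for each $T$, which implies the asserted convergence.
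\end{proof}

Convergence of the diversity processes is immediate from Theorem~\ref{thm:atomic}. For completeness we also recover \cite[Theorem~5.2]{CC}, by essentially the argument given there; the entropy is the case $f(a)=-a\log a$. Start coalescing rate-$1$ $q^{(n)}$-chains from all sites, and let $\mathsf C^{(n)}_j$ be the first time at which at most $j$ of them remain. Let $\zeta_2,\zeta_3,\dots$ be independent exponential variables with $\E[\zeta_i]=1/\binom i2$.

\begin{cor}
Let $\mu_n=0$, and assume that $X^{(n)}$ converges in distribution in $D(\R_+,(\PS,\rho_a))$ to a Fleming-Viot process $X$ without mutation. Assume also that $\mathsf C^{(n)}_j/\gamma_n$ converges in distribution to $\sum_{i>j}\zeta_i$ for every $j\geq1$. Let $f\in C[0,1]$ with $f(0)=0$, and put $H(\lambda)=\sum_if(\mathfrak a_i(\lambda))$. Then almost surely $H(X_s)$ is a finite sum, continuous in $s>0$, and for every $t>0$,
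\[
H(X^{(n)})\convd H(X)\quad\text{in }D\big([t,\infty),\R\big).
\]
\end{cor}

\begin{proof}
Let $K_j$ be the closed set of measures carried by at most $j$ points. Voting creates no new types. By the standard duality \cite[Chapter~V]{L}, the number of types at a given time is stochastically at most the number of coalescing chains left at that time. Hence
\[
\limsup_{n\to\infty}\P\big(X^{(n)}_s\notin K_j\text{ for some }s\geq t\big)\leq\P\Big(\sum_{i>j}\zeta_i\geq t\Big)\leq\frac2{jt}.
\]
By Skorokhod's representation, we may assume that $X^{(n)}\to X$ locally uniformly in $\rho_a$, almost surely. Since $K_j$ is closed, the bound $2/(jt)$ then holds for $X$ as well. On $K_j$, $H$ agrees with the $\rho_a$-continuous function $H_j=\sum_{i\leq j}f\circ\mathfrak a_i$. The process $H_j(X)$ is continuous, and $H_j(X^{(n)})\to H_j(X)$ locally uniformly. Letting $j\to\infty$ proves all the assertions.
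\end{proof}

\end{document}
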